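# Deformation Quantization of Principal Fibre Bundles by a Shift of Arguments

Claude

*Autonomous unpublished manuscript*

## Introduction

Bordemann, Neumaier, Waldmann and Weiß showed that surjective submersions and principal fibre bundles can be quantized as modules in essentially one way. This work gives a short proof of their theorem, in the general form it has in the thesis of Weiß [11].

### Motivation

Let $\mathsf p:P\to M$ be a surjective submersion and $\star$ a star product on $M$. The functions on $P$ are a module over the functions on $M$, and one asks whether this module can be deformed along with the algebra. For a principal bundle the deformation should also commute with the structure group. It then induces deformations of all associated vector bundles, as needed for gauge theories on noncommutative space-times.

By the deformation theory of Gerstenhaber [7], carried over to modules by Donald and Flanigan [6], the question is governed by a Hochschild cohomology with values in the differential operators on $P$. The whole difficulty is to show that this cohomology vanishes.

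The original proof [2, 11] builds on [1]. It equips the differential operators with Fréchet topologies, compares the topological bar and Koszul resolutions by integral formulas, constructs recursively a homotopy that respects differential cochains, and finally contracts the Koszul complex. Hurle [9] extended the Koszul method to more general maps. Dippell, Esposito, Schnitzer and Waldmann [5] obtained global homotopies from a symbol calculus for covariant derivatives, a van Est double complex and the homological perturbation lemma. These methods also compute cohomologies which do not vanish, as in the Hochschild–Kostant–Rosenberg theorem. The present problem needs much less.

### Results of the work

*The sections of any vector bundle over the total space of a surjective submersion can be deformed into a right module over any differential star product on the base, uniquely up to equivalence. The same holds invariantly for equivariant vector bundles over principal fibre bundles. In both cases the differential Hochschild cohomology vanishes in all positive degrees.*

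The proof rests on one formula. Locally $P=V\times F$ with $V\subseteq M$. A differential cochain only sees finite jets, so it is determined by its values on products $fa_0$ of a function $f$ on $F$ and a function $a_0$ on $V$. For such cochains the module therefore behaves like a free one, and

$$(h\phi)(fa_0,a_1,\dots,a_{k-1})=\phi(f,a_0,a_1,\dots,a_{k-1})$$

contracts the Hochschild complex itself. No resolution, topology on function spaces, connection or auxiliary complex is involved. The formula also makes the invariance evident and automatically produces a deformation which preserves the fibration.

For free modules this is the classical contraction of the bar complex. It appears for the algebra itself in [2, Remark 2.3] and for projective modules in [11, Section 2.7], where it is not applied to submersions. A related fact is Ogneva's theorem that the functions on a chart domain form a projective Fréchet module over $C^\infty(M)$ [10]. The contribution here is the observation that the classical contraction is well defined on the differential cochains of a submersion. The obstruction argument and the gluing by a partition of unity are the usual ones, as in [2, 11], and are included in full.

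### Outline of the work

- Section 1 contains the definitions and the two main theorems.
- Section 2 reduces the theorems to the vanishing of cohomology.
- Section 3 proves the vanishing and completes the proof.
- Section 4 is not needed for the main theorems. It recovers and sharpens the bound of [11] on the orders of differentiation of a primitive.

## 1 Deformation quantization of surjective submersions and principal fibre bundles

### 1.1 The geometric situation

Let $\mathbb K$ be $\mathbb R$ or $\mathbb C$, let $\mathsf p:P\to M$ be a surjective submersion with $\dim M=n$, and let $E\to P$ be a $\mathbb K$-vector bundle of rank $N$. The space $\mathcal E=\Gamma^\infty(P,E)$ is a right module over $\mathcal A=C^\infty(M)$ by $sa=\mathsf p^*a\cdot s$. The trivial line bundle gives $\mathcal E=C^\infty(P)$.

In the *invariant case*, $P$ is a principal bundle with an arbitrary structure Lie group $G$, and $G$ acts on $E$ from the right by vector bundle automorphisms over the principal action. Then $G$ acts $\mathcal A$-linearly on $\mathcal E$ by $(g\triangleright s)(u)=s(ug)g^{-1}$.

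A *product chart* is an open set $U\subseteq P$ with a frame of $E|_U$ and an identification $U=V\times F$ under which $\mathsf p$ is the first projection. Here $V$ is a chart domain of $M$ with coordinates $x$, and $F$ is a manifold. Sections over $U$ become $\mathbb K^N$-valued functions $s(x,y)$. Product charts cover $P$ by the constant rank theorem.

In the invariant case we only use the following product charts. Take a local section $\tau:V\to P$ and a frame $e_1,\dots,e_N$ of $\tau^*E$. Identify $V\times G$ with $U=\mathsf p^{-1}(V)$ by $(x,y)\mapsto\tau(x)y$ and use the frame $e_i(x)y$. Then

$$(g\triangleright s)(x,y)=s(x,yg).\tag{1.1}$$

### 1.2 Multidifferential operators

**Definition 1.1 (Cochains).** Let $k,l\in\mathbb N_0$ and $L=(l_1,\dots,l_k)\in\mathbb N_0^k$. A *$k$-cochain of order $(l;L)$* is a $\mathbb K$-multilinear map $\phi:\mathcal E\times\mathcal A^k\to\mathcal E$ such that, for every $u\in P$, the value $\phi(s,a_1,\dots,a_k)(u)$ depends only on the $l$-jet of $s$ at $u$ and the $l_i$-jets of the $a_i$ at $\mathsf p(u)$. It is *invariant* if all the maps $\phi(\,\cdot\,,a_1,\dots,a_k)$ commute with $G$.

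By this definition cochains restrict to open subsets of $P$, and a locally finite sum of cochains of one fixed order is a cochain of that order. In a product chart we write $\partial^\alpha$, $\alpha\in\mathbb N_0^n$, for derivatives with respect to $x$.

**Lemma 1.2 (Local form).** *In a product chart $V\times F$, the cochains of order $(l;L)$ are the maps*

$$\phi(s,a_1,\dots,a_k)=\sum_{|\alpha_0|\le l,\ |\alpha_i|\le l_i}\phi^{\alpha_0\dots\alpha_k}(\partial^{\alpha_0}s)\,\partial^{\alpha_1}a_1\cdots\partial^{\alpha_k}a_k.\tag{1.2}$$

*Here the $\phi^{\alpha_0\dots\alpha_k}$ are unique differential operators on $V\times F$, of order at most $l-|\alpha_0|$, which differentiate only along $F$. A cochain is determined by its values on the sections $s=fa_0$ with $f\in C^\infty(F,\mathbb K^N)$ and $a_0\in C^\infty(V)$.*

**Proof.** Choose local coordinates $y$ on $F$. At each point $\phi$ is multilinear in the jets. It is therefore a sum of terms

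$$c^{\alpha_0\dots\alpha_k\beta}\,(\partial_y^\beta\partial^{\alpha_0}s)\,\partial^{\alpha_1}a_1\cdots\partial^{\alpha_k}a_k,\qquad|\alpha_0|+|\beta|\le l,\quad|\alpha_i|\le l_i,$$

with unique matrices $c^{\alpha_0\dots\alpha_k\beta}$. Up to factorials, their columns at $(x_0,y_0)$ are obtained by applying $\phi$ to monomials in $x-x_0$, $y-y_0$ and evaluating at $(x_0,y_0)$. Expanding these monomials shows that the matrices are smooth.

Set $\phi^{\alpha_0\dots\alpha_k}=\sum_\beta c^{\alpha_0\dots\alpha_k\beta}\partial_y^\beta$. By uniqueness these operators agree on overlapping charts of $F$, which gives (1.2). The converse is clear. The last assertion holds because sums of products $fa_0$ realize every finite jet at every point. ∎

By (1.2) and the Leibniz rule, inserting a cochain into the argument $s$ of a cochain gives a cochain. So does inserting a bidifferential operator on $M$ into an argument $a_i$. Both operations preserve invariance.

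**Remark 1.3 (The algebraic definition).** In [11] the cochains of order $(l;L)$ form the space $\mathrm{DiffOp}^L(M,\mathrm{DiffOp}^l(\mathcal E))$. It is defined by the vanishing of all $(l+1)$-fold commutators with functions on $P$ in the argument $s$, and of all $(l_i+1)$-fold commutators with functions on $M$ in the argument $a_i$. This is the same notion. The commutator conditions follow from (1.2). Conversely, they give $\phi(s,a_1,\dots,a_k)(u)=0$ whenever $s$ contains $l+1$ scalar factors vanishing at $u$, or some $a_i$ contains $l_i+1$ factors vanishing at $\mathsf p(u)$. By Hadamard's lemma and a cut-off, every argument with vanishing jet is a finite sum of such products.

### 1.3 The main theorems

A *differential star product* is an associative $\mathbb K[[\lambda]]$-bilinear product $a\star b=\sum_{r\ge0}\lambda^rC_r(a,b)$ on $\mathcal A[[\lambda]]$ with unit $1$, where $C_0(a,b)=ab$ and all $C_r$ are bidifferential operators. Cochains are always extended $\mathbb K[[\lambda]]$-multilinearly to formal series.

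**Definition 1.4 (Deformation quantization).** A *deformation* of $\mathcal E$ with respect to $\star$ is a series $s\bullet a=\sum_{r\ge0}\lambda^r\rho_r(s,a)$ of $1$-cochains with $\rho_0(s,a)=sa$ and

$$(s\bullet a)\bullet b=s\bullet(a\star b).$$

An *equivalence* from $\bullet$ to $\tilde\bullet$ is a series $T=\mathrm{id}+\sum_{r\ge1}\lambda^rT_r$ of differential operators on $\mathcal E$ with $T(s\bullet a)=(Ts)\mathbin{\tilde\bullet}a$. A deformation or an equivalence is *invariant* if all its coefficients are. A deformation of $C^\infty(P)$ *preserves the fibration* if $(\mathsf p^*a)\bullet b=\mathsf p^*(a\star b)$.

Every deformation satisfies $s\bullet1=s$, since $s\mapsto s\bullet1$ is idempotent and invertible.

**Theorem 1.5 (Surjective submersions).** *For every vector bundle $E$ over the total space of a surjective submersion $P\to M$ and every differential star product on $M$, the module $\mathcal E$ has a deformation. Any two deformations are equivalent. For $\mathcal E=C^\infty(P)$ there is one which preserves the fibration.*

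**Theorem 1.6 (Principal fibre bundles).** *In the invariant case, Theorem 1.5 holds with invariant deformations and invariant equivalences.*

These statements comprise Theorems 1.4.3, 1.4.4, 6.4.3 and 6.4.4 of [11] and Theorems 1.5 and 1.6 of [2].

## 2 Deformation theory of the module of sections

Both theorems are proved at the same time. In the invariant case, all cochains, deformations and equivalences in this section are understood to be invariant.

### 2.1 The Hochschild complex

The Hochschild differential of a $k$-cochain is the $(k+1)$-cochain

$$\begin{aligned}(\delta\phi)(s,a_1,\dots,a_{k+1})={}&\phi(sa_1,a_2,\dots,a_{k+1})+\sum_{i=1}^k(-1)^i\phi(s,a_1,\dots,a_ia_{i+1},\dots,a_{k+1})\\&+(-1)^{k+1}\phi(s,a_1,\dots,a_k)\,a_{k+1}.\end{aligned}\tag{2.1}$$

It commutes with restriction to open sets and with multiplication of the values of $\phi$ by a function on $P$. We write $\mathrm{HH}^k$ for the cohomology. By definition, $\mathrm{HH}^0$ consists of the $\mathcal A$-linear differential operators on $\mathcal E$, which are called *vertical*.

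Chapter 6 of [11] uses the opposite bimodule structure on the differential operators. Reversing the order of $a_1,\dots,a_k$ and multiplying by $(-1)^{k(k+1)/2}$ identifies the two complexes.

### 2.2 The obstructions

**Proposition 2.1 (Existence).** *If $\mathrm{HH}^2=\{0\}$, then a deformation exists.*

**Proof.** For any series $\bullet$ of $1$-cochains starting with $\rho_0$, put

$$R(s,a,b)=(s\bullet a)\bullet b-s\bullet(a\star b).$$

This is a series of $2$-cochains without constant term. Associativity of $\star$ gives

$$R(s\bullet a,b,c)-R(s,a\star b,c)+R(s,a,b\star c)-R(s,a,b)\bullet c=0.$$

Let $r\ge1$ and suppose that $\rho_0+\dots+\lambda^{r-1}\rho_{r-1}$ has $R=\lambda^rR_r+O(\lambda^{r+1})$. In order $\lambda^r$ the identity says $\delta R_r=0$. Adding a term $\lambda^r\rho_r$ changes $R$ by $\lambda^r\delta\rho_r+O(\lambda^{r+1})$. Choose $\rho_r$ with $\delta\rho_r=-R_r$ and continue by induction. ∎

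**Proposition 2.2 (Equivalence).** *If $\mathrm{HH}^1=\{0\}$, then any two deformations $\bullet$ and $\tilde\bullet$ are equivalent.*

**Proof.** For any series $T$ of differential operators starting with $\mathrm{id}$, put

$$S(s,a)=T(s\bullet a)-(Ts)\mathbin{\tilde\bullet}a.$$

This is a series of $1$-cochains without constant term. The two module identities give

$$S(s\bullet a,b)-S(s,a\star b)+S(s,a)\mathbin{\tilde\bullet}b=0.$$

If $S=\lambda^rS_r+O(\lambda^{r+1})$, it follows that $\delta S_r=0$. Adding $\lambda^rT_r$ to $T$ changes $S$ by $\lambda^r\delta T_r+O(\lambda^{r+1})$. Choose $T_r$ with $\delta T_r=-S_r$ and continue by induction. ∎

## 3 The computation of the cohomology

We contract the complex in a product chart and then glue the contractions.

### 3.1 The local homotopy

For a $k$-cochain (1.2) on $V\times F$ with $k\ge1$, keep the terms whose first multiindex is zero and shift the remaining multiindices by one place:

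$$(h\phi)(s,a_1,\dots,a_{k-1})=\sum\phi^{0\,\alpha_0\dots\alpha_{k-1}}(\partial^{\alpha_0}s)\,\partial^{\alpha_1}a_1\cdots\partial^{\alpha_{k-1}}a_{k-1}.\tag{3.1}$$

If $\phi$ has order $(l;L)$, then $h\phi$ is a cochain of order $(l+l_1;l_2,\dots,l_k)$.

**Proposition 3.1 (The shift is a homotopy).** *One has $\delta h\phi+h\delta\phi=\phi$ for every $k$-cochain on $V\times F$ with $k\ge1$. If $\phi$ is invariant, so is $h\phi$.*

**Proof.** Let $f\in C^\infty(F,\mathbb K^N)$ and $a_0\in C^\infty(V)$. The $x$-derivatives of $f$ vanish, and the operators $\phi^{\alpha_0\dots\alpha_k}$ commute with functions of $x$. Comparing (3.1) with (1.2) therefore gives

$$(h\phi)(fa_0,a_1,\dots,a_{k-1})=\phi(f,a_0,a_1,\dots,a_{k-1}).\tag{3.2}$$

By (2.1) and (3.2),

$$(\delta h\phi)(fa_0,a_1,\dots,a_k)=\sum_{i=0}^{k-1}(-1)^i\phi(f,a_0,\dots,a_ia_{i+1},\dots,a_k)+(-1)^k\phi(f,a_0,\dots,a_{k-1})\,a_k.$$

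These are the negatives of all terms of $(\delta\phi)(f,a_0,\dots,a_k)$ except the first, which is $\phi(fa_0,a_1,\dots,a_k)$. By (3.2) again,

$$(\delta\phi)(f,a_0,\dots,a_k)=(h\delta\phi)(fa_0,a_1,\dots,a_k).$$

Thus $\delta h\phi+h\delta\phi=\phi$ holds on the sections $fa_0$, and hence on all sections by Lemma 1.2.

In the invariant case, $g\triangleright f$ is again independent of $x$ by (1.1). For invariant $\phi$, formula (3.2) then shows that the cochains $g\triangleright(h\phi)(s,\dots)$ and $(h\phi)(g\triangleright s,\dots)$, both composed with the action of $g^{-1}$, agree for $s=fa_0$. By Lemma 1.2 they agree for all $s$. ∎

### 3.2 Existence and uniqueness of the deformations

**Theorem 3.2 (The Hochschild cohomology).** *One has $\mathrm{HH}^k=\{0\}$ for all $k\ge1$. In the invariant case the same holds for the complex of invariant cochains.*

**Proof.** Cover $P$ by product charts $U_j$ with homotopies $h_j$, and choose a locally finite partition of unity $\chi_j$ with $\operatorname{supp}\chi_j\subseteq U_j$. In the invariant case, pull the $\chi_j$ back from $M$. For a global $k$-cochain $\phi$ with $k\ge1$ set

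$$h\phi=\sum_j\chi_j\,h_j(\phi|_{U_j}),\tag{3.3}$$

extending each summand by zero. The summands have a common order, so $h\phi$ is a cochain. It is invariant if $\phi$ is. Since $\delta$ commutes with restriction and with multiplication by $\chi_j$, Proposition 3.1 gives

$$\delta h\phi+h\delta\phi=\sum_j\chi_j\phi=\phi.$$

Every cocycle $\phi$ therefore equals $\delta h\phi$. ∎

**Proof of Theorems 1.5 and 1.6.** Existence and uniqueness follow from Theorem 3.2 and Propositions 2.1 and 2.2.

For $\mathcal E=C^\infty(P)$, use the constant frame $1$ in every product chart and choose $\rho_r=-hR_r$ in Proposition 2.1. We show by induction that $\rho_r(\mathsf p^*a,b)=\mathsf p^*C_r(a,b)$. This is clear for $r=0$. If it holds below order $r$, the series $\bullet$ truncated before order $r$ satisfies $1\bullet a=\mathsf p^*a$. Hence

$$R(1,a,b)=(\mathsf p^*a)\bullet b-\mathsf p^*(a\star b)=-\lambda^r\mathsf p^*C_r(a,b)+O(\lambda^{r+1}).$$

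Now (3.3) and (3.2) with $f=1$ give $\rho_r(\mathsf p^*a,b)=-R_r(1,a,b)=\mathsf p^*C_r(a,b)$. ∎

## 4 The orders of differentiation

Theorems 6.4.1 and 6.4.2 of [11] supplement the vanishing by an estimate: a cocycle of order $(l;L)$ has a primitive of order $l+1$ in $s$ and of order $\max\{(k-2)!+|L|,\,l+2\}$ in each remaining argument. We prove a stronger estimate.

The tools are classical. Polynomial symbols of Hochschild cochains were used by Cahen, Gutt and De Wilde [3], and explicit local homotopies for cochains with values in functions were given by De Wilde and Lecomte [4]. We apply to the symbols the prism operator of singular homology [8, proof of Theorem 2.10].

**Theorem 4.1 (Orders of a primitive).** *Let $k\ge1$. Every $k$-cocycle $\phi$ of order $(l;L)$ equals $\delta\Theta$ for a cochain $\Theta$ of order $(l+1;\tilde L)$, where*

$$\tilde l_i=\max\{l_i+1,\ l_{i+1}\}\le|L|+1,\qquad i=1,\dots,k-1.$$

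*If $\phi$ is invariant, $\Theta$ can be chosen invariant.*

**Proof.** Local primitives $\Theta_j$ glue to a primitive $\sum_j\chi_j\Theta_j$ of the same order, as in (3.3). So we work in a product chart.

*Symbols.* By Lemma 1.2, a cochain $\phi$ is the same as a polynomial

$$\sigma(\xi_0,\dots,\xi_k)=\sum\phi^{\alpha_0\dots\alpha_k}\,\xi_0^{\alpha_0}\cdots\xi_k^{\alpha_k},\qquad\xi_i\in\mathbb R^n,$$

whose coefficients are differential operators along $F$. Write $\phi[z_0,\dots,z_k]$ for this polynomial in the variables $z_j=\xi_0+\dots+\xi_j$. By the Leibniz rule, multiplying two adjacent arguments corresponds to adding their variables $\xi_i$ and $\xi_{i+1}$. Thus (2.1) becomes

$$(\delta\phi)[z_0,\dots,z_{k+1}]=\sum_{i=0}^{k+1}(-1)^i\phi[z_0,\dots,\widehat{z_i},\dots,z_{k+1}],$$

where the hat marks an omitted entry. In particular, $\delta$ preserves the total polynomial degree.

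*The primitive.* For any $k$-cochain with $k\ge1$ and $t\in\mathbb R$ put

$$(\Pi_t\phi)[z_0,\dots,z_{k-1}]=\sum_{j=0}^{k-1}(-1)^j\phi[z_0,\dots,z_j,tz_j,\dots,tz_{k-1}].\tag{4.1}$$

In $\Pi_t\delta\phi$, the terms which omit $z_j$ or $tz_j$ from the $j$-th summand telescope. All other terms cancel against $\delta\Pi_t\phi$. This gives the prism identity

$$(\delta\Pi_t\phi+\Pi_t\delta\phi)[z_0,\dots,z_k]=\phi[tz_0,\dots,tz_k]-\phi[z_0,\dots,z_k].$$

Let $\dot\Pi$ be the derivative of $\Pi_t$ at $t=1$. Then $\delta\dot\Pi+\dot\Pi\delta$ acts as multiplication by $m$ on homogeneous polynomials of degree $m$. The homogeneous components $\phi_m$ of the given cocycle are cocycles of order $(l;L)$. Hence the finite sum

$$\Theta=h\phi_0+\sum_{m\ge1}\frac1m\,\dot\Pi\phi_m$$

satisfies $\delta\Theta=\phi$. By (1.1) and the uniqueness in Lemma 1.2, a cochain is invariant exactly if all its coefficients commute with $G$. The coefficients of $\Theta$ are rational linear combinations of those of $\phi$, so invariance is preserved.

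*The orders.* The cochain $h\phi_0$ has order $(l;0,\dots,0)$. In the variables $\xi$, the $j$-th summand of (4.1) is, up to its sign,

$$\sigma\bigl(\xi_0,\dots,\xi_j,\ (t-1)(\xi_0+\dots+\xi_j),\ t\xi_{j+1},\dots,t\xi_{k-1}\bigr).$$

Only monomials with $|\alpha_{j+1}|\le1$ contribute to its derivative at $t=1$. Each contributes a multiple of

$$\phi^{\alpha_0\dots\alpha_k}\,\xi_0^{\alpha_0}\cdots\xi_j^{\alpha_j}\,(\xi_0+\dots+\xi_j)^{\alpha_{j+1}}\,\xi_{j+1}^{\alpha_{j+2}}\cdots\xi_{k-1}^{\alpha_k}.$$

This term has order at most $(l-|\alpha_0|)+(|\alpha_0|+1)=l+1$ in $s$. Its order in $a_i$ is at most $l_i+1$ for $i\le j$ and at most $l_{i+1}$ for $i>j$. ∎

## Bibliography

[1] M. Bordemann, G. Ginot, G. Halbout, H.-C. Herbig, S. Waldmann: *Formalité $G_\infty$ adaptée et star-représentations sur des sous-variétés coïsotropes.* arXiv:math/0504276 (2005).

[2] M. Bordemann, N. Neumaier, S. Waldmann, S. Weiß: *Deformation quantization of surjective submersions and principal fibre bundles.* J. reine angew. Math. **639** (2010), 1–38. arXiv:0711.2965.

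[3] M. Cahen, S. Gutt, M. De Wilde: *Local cohomology of the algebra of $C^\infty$ functions on a connected manifold.* Lett. Math. Phys. **4** (1980), 157–167.

[4] M. De Wilde, P. B. A. Lecomte: *An homotopy formula for the Hochschild cohomology.* Compositio Math. **96** (1995), 99–109.

[5] M. Dippell, C. Esposito, J. Schnitzer, S. Waldmann: *Global homotopies for differential Hochschild cohomologies.* arXiv:2410.15903 (2024).

[6] J. D. Donald, F. J. Flanigan: *Deformations of algebra modules.* J. Algebra **31** (1974), 245–256.

[7] M. Gerstenhaber: *On the deformation of rings and algebras.* Ann. of Math. **79** (1964), 59–103.

[8] A. Hatcher: *Algebraic Topology.* Cambridge University Press, 2002.

[9] B. Hurle: *Bimodule deformation of fibered manifolds and the HKR theorem.* arXiv:1806.01131 (2018).

[10] O. S. Ogneva: *Detailed proof of a theorem on coincidence of homological dimensions of Fréchet algebras of smooth functions on a manifold with the dimension of the manifold.* arXiv:1405.4094 (2014).

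[11] S. Weiß: *Deformation Quantization of Principal Fibre Bundles and Classical Gauge Theories.* PhD thesis, Universität Freiburg, 2009. arXiv:1003.1028.
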